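\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{CorD}{Corollary D}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\pcore}{\mathrm{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Character tables and the number of Sylow subgroups}
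\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Navarro has asked whether the character table of a finite group $G$ determines the number of Sylow $p$-subgroups of $G$. We prove that it does whenever $\pcore^{p'}(G)$ has $q$-length at most $1$ for all primes $q\ne p$. Nothing is assumed about the Sylow $p$-subgroup $P$. Under the same hypothesis we recover the isomorphism type of $P/P'$. In particular, the character table of a solvable group determines $|\N_G(P)|$ if the Fitting length is at most $3$, and $P/P'$ if it is at most $4$. The general case of both problems remains open.
\end{abstract}

\section{Introduction}

Brauer's Problem~12 in \cite{Brauer} asks how much the character table $X(G)$ of a finite group $G$ reveals about a Sylow $p$-subgroup $P$. Navarro has raised the related question whether $X(G)$ determines $|\N_G(P)|$ or, equivalently, the number of Sylow $p$-subgroups (see \cite{KK,NR}). As far as we know, this is open even for solvable groups. For those, Isaacs--Navarro~\cite{IN} obtained the prime divisors of $|\N_G(P)|$ from $X(G)$. Navarro--Rizo~\cite{NR} computed $|\N_G(P)|$ for $p$-solvable groups from $X(G)$ together with the $p$-power map, and they could dispense with the power map when $P$ is abelian or has exponent $p$. Kimmerle--K\"oster~\cite{KK} gave a positive answer for some further classes, notably for metanilpotent groups and for Frobenius groups.

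The aim of this paper is a method which needs neither the power map nor a hypothesis on $P$. Recall that a group $K$ has \emph{$q$-length at most $1$} if $K/\pcore_{q'}(K)$ has a normal Sylow $q$-subgroup. We consider the following condition, which is visible in $X(G)$:
\begin{equation}\label{star}
\pcore^{p'}(G)\text{ has $q$-length at most $1$ for every prime }q\ne p.\tag{$*$}
\end{equation}
It forces $\pcore^{p'}(G)$ to be solvable. On the other hand, it puts no restriction on $P$ or on $G/\pcore^{p'}(G)$, and it bounds neither the $p$-length nor the Fitting length. For instance, \eqref{star} holds for every iterated wreath product $Q_1\wr P_1\wr\ldots\wr Q_n\wr P_n$ of $p$-groups $P_i$ and $q_i$-groups $Q_i$ with distinct primes $q_i\ne p$.

\begin{ThmA}
Let $G$ be a finite group satisfying \eqref{star}. Then the character table of $G$ determines the number of Sylow $p$-subgroups of $G$.
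\end{ThmA}

The proof counts the fixed points of $P$ on a chief factor one orbit at a time. This leads to the same problem for inertia groups, whose character tables are not at our disposal. We therefore prove a relative version. Let $N\unlhd G$ and let $\theta\in\Irr(N)$ with inertia group $G_\theta$. We call $\theta$ \emph{admissible} if $|G:G_\theta|$ is prime to $p$ and $\theta$ extends to $\pcore^{p'}(G_\theta)N$.

\begin{ThmB}
Let $G$ and $\tilde G$ be finite groups with the same character table. Let $N\unlhd G$ and $\tilde N\unlhd\tilde G$ be corresponding normal subgroups such that $G/N$ satisfies \eqref{star}. Suppose that $\theta\in\Irr(N)$ and $\tilde\theta\in\Irr(\tilde N)$ are admissible and lie under corresponding irreducible characters. Then $G_\theta/N$ and $\tilde G_{\tilde\theta}/\tilde N$ have the same number of Sylow $p$-subgroups.
\end{ThmB}

This is proved in Section~\ref{secsyl} by an explicit recursion. The classification of finite simple groups is not used.

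Our second topic is the abelianization $P/P'$. Navarro--Sambale~\cite{NS} showed that $X(G)$ detects whether $|P:P'|=p^2$, and they singled out the determination of $|P'|$ as a difficult open problem. Moret\'o--Sambale~\cite{MS} proved for $p$-constrained groups that $X(G)$ detects whether $P$ is $2$-generated. Their argument was our starting point. They control $\Phi(P)$ by means of Galois-invariant characters of $p'$-degree, and they reduce to counting the fixed points of $P$ on a minimal normal subgroup. In their situation $P$ acts as a cyclic group, so that one centralizer order gives the answer. Theorem~B provides such a count for non-cyclic actions. In Section~\ref{secab} we combine it with their Galois argument.

\begin{ThmC}
Let $G$ be a finite group with Sylow $p$-subgroup $P$ such that $G/\pcore_{p'}(G)$ satisfies \eqref{star}. Then the character table of $G$ determines the isomorphism type of $P/P'$. In particular, it determines $|P'|$ and the minimal number of generators of $P$.
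\end{ThmC}

\begin{CorD}
Let $G$ be a finite solvable group with Sylow $p$-subgroup $P$.
\begin{enumerate}[(i)]
\item Suppose that $G$ has Fitting length at most $3$, or that $G$ has a Sylow tower, or that the Sylow $q$-subgroups of $G$ are abelian for all $q\ne p$. Then $X(G)$ determines $|\N_G(P)|$ and $P/P'$.
\item If $G$ has Fitting length at most $4$, then $X(G)$ determines $P/P'$. If in addition $\Phi(G)=1$, then $X(G)$ also determines $|\N_G(P)|$.
\end{enumerate}
\end{CorD}

We stress that we do not solve either problem for all solvable groups. The obstacle is described at the end of Section~\ref{secsyl}.

\section{Admissible characters}\label{secadm}

All groups are finite and the prime $p$ is fixed. We write $\nu(X)$ for the number of Sylow $p$-subgroups of a group $X$, and $n_q$ for the $q$-part of an integer $n$. Since $\pcore^{p'}(X)$ is generated by the $p$-elements of $X$, we have $\nu(X)=\nu(\pcore^{p'}(X))$. Clearly, $\nu(Y)\le\nu(X)$ for every subgroup $Y$ of $p'$-index. Condition \eqref{star} passes to quotients, and it holds for $G$ if it holds for $G/\pcore_p(G)$.

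For $N\unlhd G$ and $\theta\in\Irr(N)$ we put
\[G_\theta^0:=\pcore^{p'}(G_\theta)N,\qquad\nu(\theta):=\nu(G_\theta/N)=\nu(G_\theta^0/N)\]
and
\begin{equation}\label{eqw}
w(\theta):=\sum_{\chi\in\Irr(G|\theta)}\chi(1)^2=|G:N|\,|G:G_\theta|\,\theta(1)^2.
\end{equation}
If $N\le L\unlhd G$ and $\eta\in\Irr(L|\theta)$, then Clifford's theorem and the Frattini argument give
\begin{equation}\label{eqfr}
G_\eta=(G_\theta\cap G_\eta)L\le G_\theta L.
\end{equation}

Besides the Clifford correspondence, we need the following standard facts from \cite{Isaacs}.
\begin{itemize}
\item If $\hat\theta\in\Irr(G)$ extends $\theta$, then $\beta\mapsto\hat\theta\beta$ is a bijection $\Irr(G/N)\to\Irr(G|\theta)$. Moreover, $\sum_{g\in xN}|\hat\theta(g)|^2=|N|$ for all $x\in G$ (Gallagher, \cite[Corollary~6.17 and Lemma~8.14]{Isaacs}).
\item If $\chi\in\Irr(G|\theta)$, then $\chi(1)/\theta(1)$ divides $|G:N|$ (\cite[Corollary~11.29]{Isaacs}).
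\item A $G$-invariant $\theta$ extends to $G$ if it extends to $R$ for a Sylow $r$-subgroup $R/N$ of $G/N$, for every prime $r$. The condition is automatic for $r\nmid|N|$ (\cite[Corollaries~11.31 and 8.16]{Isaacs}).
\item Let $A$ act coprimely on a solvable group $B$. If $A$ and $B$ act compatibly on a set and $B$ is transitive, then $A$ has a fixed point (Glauberman's lemma, \cite[Lemma~13.8]{Isaacs}).
\end{itemize}

Let us recall what $X(G)$ tells us about these objects. It yields the class sizes, the lattice of normal subgroups with their orders, and the tables $X(G/N)$. By a theorem of Higman (see \cite[Theorem~8.21]{Isaacs}), it also yields the classes of $p$-elements of $G/N$. Two characters $\chi,\psi\in\Irr(G)$ lie over the same $G$-orbit of $\Irr(N)$ if and only if $[\chi_N,\psi_N]\ne0$. Hence, these orbits can be identified with the subsets $\Irr(G|\theta)$ of $\Irr(G)$. We know the numbers $w(\theta)$, and for $N\le L\unlhd G$ we know which orbits of $\Irr(L)$ lie over a given orbit of $\Irr(N)$. We will never assume that $\theta(1)$ or $|G:G_\theta|$ is known for a general $\theta$.

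We begin with two well-known counting facts.

\begin{Lem}\label{lemcount}
Let $P$ be a Sylow $p$-subgroup of a group $X$.
\begin{enumerate}[(i)]
\item Let $X$ act transitively on $\Omega$ with point stabilizer $Y$. If $p$ divides $|\Omega|$, then $P$ has no fixed point. Otherwise, $P$ has exactly $|\Omega|\nu(Y)/\nu(X)$ fixed points.
\item If $A\unlhd X$, then $\nu(X)=\nu(X/A)|A:\N_A(P)|$. If $A$ is a $p'$-group, then $\N_A(P)=\C_A(P)$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (i), count the pairs $(\omega,Q)$ where $Q$ is a Sylow $p$-subgroup of $X$ fixing $\omega\in\Omega$. Part (ii) follows from $\N_{X/A}(PA/A)=\N_X(P)A/A$ and $[\N_A(P),P]\le A\cap P$.
\end{proof}

\begin{Lem}\label{leminv}
Every admissible $\theta\in\Irr(N)$ has a $G_\theta$-invariant extension to $G_\theta^0$.
\end{Lem}
\begin{proof}
Since $G_\theta^0/N$ is generated by $p$-elements, its linear characters form a $p$-group. This group permutes the extensions of $\theta$ transitively. Now apply Glauberman's lemma to the $p'$-group $G_\theta/G_\theta^0$.
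\end{proof}

The next lemma will replace the passage from $G_\theta/N$ to a quotient. For $\chi\in\Irr(G)$ let
\[s_N(\chi):=\frac{1}{\chi(1)^2}\sum_{\substack{g\in G\\gN\text{ is a $p$-element}}}|\chi(g)|^2.\]
This number can be computed from $X(G)$.

\begin{Lem}\label{lemjump}
Let $\theta\in\Irr(N)$ be admissible, and choose $\chi\in\Irr(G|\theta)$ such that $s_N(\chi)$ is as large as possible. Let $N\le L\unlhd G$ and let $\eta\in\Irr(L|\theta)$ be a constituent of $\chi_L$. Then $\eta$ is admissible and $\nu(\eta)=\nu(G_\theta L/L)$.
\end{Lem}
\begin{proof}
Let $T:=G_\theta$ and $T^0:=G_\theta^0$. By Lemma~\ref{leminv}, $\theta$ has a $T$-invariant extension $\hat\theta\in\Irr(T^0)$. For the moment let $\psi\in\Irr(T|\theta)$ be arbitrary, and write $\psi_{T^0}=\hat\theta\beta$ with a character $\beta$ of $T^0/N$. Let $\delta$ be the characteristic function of the set of $g\in G$ such that $gN$ is a $p$-element. Since $\delta$ is a class function of $G/N$, the product $\delta_T\psi$ is a linear combination of $\Irr(T|\theta)$. Induction to $G$ is an isometry on this span. Therefore,
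\[[\delta\psi^G,\psi^G]=[(\delta_T\psi)^G,\psi^G]=[\delta_T\psi,\psi]=\frac{|N|}{|T|}\sum_x|\beta(x)|^2,\]
where $x$ runs through the $p$-elements of $T/N$ (all of which lie in $T^0/N$). It follows that
\[s_N(\psi^G)=\frac{|N|}{|G:T|\theta(1)^2}\sum_x\frac{|\beta(x)|^2}{\beta(1)^2}.\]
Each summand is at most $1$. If $\psi$ lies over $\hat\theta$, then $\beta$ is a multiple of the trivial character and all summands equal $1$.

Now let $\psi$ be the Clifford correspondent of $\chi$. By the choice of $\chi$, all summands equal $1$. Thus, the $p$-elements act as scalars in a representation affording $\beta$. Since they generate $T^0/N$, the character $\beta$ is a multiple of a linear character. Consequently, $\psi_{T^0}$ is a multiple of a single extension of $\theta$.

Let $\eta_0\in\Irr(T\cap L|\theta)$ be the Clifford correspondent of $\eta$. By comparing $\theta$-homogeneous components, we see that $\eta_0$ lies under $\psi$. Put $U:=(T\cap L)T^0$ and choose $\tau\in\Irr(U|\eta_0)$ under $\psi$. In a representation affording $\tau$, the images of $T^0$ and $N$ both span an algebra of dimension $\theta(1)^2$. Hence they span the same algebra, and so do the images of $U$ and $T\cap L$. This shows that $\tau_{T\cap L}=\eta_0$. As $U\cap L=T\cap L$, Mackey's formula implies that $\tau^{T^0L}$ extends $\eta$. In particular, $T^0L\le G_\eta\le TL$ by \eqref{eqfr}. We conclude that $p\nmid|G:G_\eta|$ and $G_\eta^0=T^0L$. Both claims follow.
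\end{proof}

In a coprime situation no choice is necessary.

\begin{Lem}\label{lemcop}
Let $N\le M$ be normal subgroups of $G$ and let $q\ne p$ be a prime. Suppose that $M/N$ is a $q$-group and that $\pcore^{p'}(G/M)$ is a $q'$-group. If $\theta\in\Irr(N)$ is admissible, then so is every $\xi\in\Irr(M|\theta)$ with $p\nmid|G:G_\xi|$.
\end{Lem}
\begin{proof}
Let $Y:=G_\theta\cap M$ and let $\xi_0\in\Irr(Y|\theta)$ be the Clifford correspondent of $\xi$. Its stabilizer in $G_\theta$ is $I:=G_\theta\cap G_\xi$. Put $U:=\pcore^{p'}(I)Y$. Then $U\cap M=Y$, and $UM=G_\xi^0$ by \eqref{eqfr}. By Mackey's formula, it suffices to extend $\xi_0$ to $U$.

By hypothesis, $U/Y\cong G_\xi^0/M$ is a $q'$-group. Let $r\ne q$ be a prime and let $R/N$ be a Sylow $r$-subgroup of $\pcore^{p'}(I)N/N$. Then $RY/Y$ is a Sylow $r$-subgroup of $U/Y$, and $R\cap Y=N$. Since $R\le G_\theta^0$, there is an extension $\hat\theta\in\Irr(R)$ of $\theta$. The multiplicity of $\xi_0$ in $(\hat\theta^{RY})_Y=\theta^Y$ is the $q$-power $\xi_0(1)/\theta(1)$. Hence, there exists $\tau\in\Irr(RY)$ such that $[\tau_Y,\xi_0]$ is not divisible by $r$. As $\xi_0$ is $R$-invariant, $[\tau_Y,\xi_0]=\tau(1)/\xi_0(1)$ divides $|RY:Y|$. Thus, $\tau$ extends $\xi_0$. Since $r$ was arbitrary, $\xi_0$ extends to $U$.
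\end{proof}

\section{Sylow numbers}\label{secsyl}

In general, the order of $\C_V(P)$ for a coprime module $V$ cannot be deduced from the orders of the subgroups $\C_V(x)$ with $x\in P$. For example, let $Q_8$ act on $\FF_3^3$ as the sum of the $2$-dimensional simple module and the trivial module. Let $D_8$ act on $\FF_3^3$ as the sum of the $2$-dimensional simple module and the $1$-dimensional module with kernel $C_4$. In both cases every non-trivial element fixes exactly three vectors. Yet $Q_8$ fixes three vectors and $D_8$ only one. For this reason we work with orbits instead of elements.

Let $N$, $M$ and $q$ be as in Lemma~\ref{lemcop}, and let $\theta\in\Irr(N)$ be admissible. Choose normal subgroups
\[N=L_0<L_1<\ldots<L_n=M\]
of $G$ such that each $L_{i+1}/L_i$ is a chief factor. Let $\mathcal{T}_i$ be the set of $\eta\in\Irr(L_i)$ which lie over a conjugate of $\theta$ and satisfy $p\nmid|G:G_\eta|$. Since $L_i/N$ is a $q$-group, \eqref{eqw} shows that the last condition is equivalent to $w(\eta)_p=w(\theta)_p$. So the $G$-orbits on $\mathcal{T}_i$ can be located in $X(G)$. For $i<n$ and $\eta\in\mathcal{T}_i$, consider the $G$-orbits on $\mathcal{T}_{i+1}$ which meet $\Irr(L_{i+1}|\eta)$. Let $\mathcal{R}(\eta)\subseteq\Irr(L_{i+1}|\eta)$ be a set of representatives for them. We will see below that $\mathcal{R}(\eta)\ne\varnothing$.

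For $\eta\in\mathcal{T}_n$ we set $\mu(\eta):=f(\eta):=\nu(\eta)$. For $i<n$ and $\eta\in\mathcal{T}_i$ we define recursively
\begin{equation}\label{eqrec}
\mu(\eta):=\max_{\xi\in\mathcal{R}(\eta)}\mu(\xi),\qquad
\rho(\eta):=\sum_{\xi\in\mathcal{R}(\eta)}\frac{w(\xi)\mu(\xi)}{w(\eta)\mu(\eta)},\qquad
f(\eta):=\frac{1}{\rho(\eta)}\max_{\xi\in\mathcal{R}(\eta)}f(\xi).
\end{equation}

\begin{Prop}\label{proprec}
With this notation, the following holds for all $0\le i\le n$ and $\eta\in\mathcal{T}_i$:
\begin{enumerate}[(i)]
\item $\mu(\eta)=\nu(G_\eta M/M)$.
\item $f(\eta)\le\nu(\eta)$, with equality if $\eta$ is admissible.
\end{enumerate}
In particular, $\nu(\theta)=f(\theta)$.
\end{Prop}
\begin{proof}
We argue by downward induction on $i$, the case $i=n$ being trivial. Let $i<n$ and put
\[L:=L_i,\quad J:=L_{i+1},\quad T:=G_\eta,\quad T^0:=G_\eta^0,\quad V:=(T\cap J)/L,\quad\Omega:=\Irr(J|\eta).\]
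Let $P\le T$ be a Sylow $p$-subgroup of $G$. The chief factor $J/L$ is an abelian $q$-group, and it is centralized by the normal $q$-subgroup $M/L$ of $G/L$. For $\xi\in\Omega$ we have $(\xi_L)^J=\sum_{\kappa\in\Irr(J/L)}\xi\kappa$. Hence, the group $\Irr(J/L)$ acts transitively on $\Omega$ by multiplication. In particular, all members of $\Omega$ have the same degree.

\textbf{Step~1:} $\mathcal{R}(\eta)\ne\varnothing$ and (i) holds.\\
Since $T^0M/M\le\pcore^{p'}(G/M)$ is a $q'$-group, $(T^0\cap M)/L$ is a normal Sylow $q$-subgroup of $T^0/L$. Let $A/L$ be a complement. By Glauberman's lemma, $A/L$ fixes some $\xi\in\Omega$. Then $\xi\in\mathcal{T}_{i+1}$ because $p\nmid|G:A|$. Moreover, $T^0M=AM\le G_\xi M\le TM$, and therefore $\mu(\xi)=\nu(TM/M)$ by induction. For an arbitrary $\xi\in\mathcal{R}(\eta)$, we obtain $\mu(\xi)\le\nu(TM/M)$ from \eqref{eqfr}.

\textbf{Step~2:} $\rho(\eta)$ is the proportion of those $\xi\in\Omega$ whose $(T\cap M)$-orbit is $P$-invariant.\\
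By Clifford's theorem, two members of $\Omega$ are conjugate in $G$ if and only if they are conjugate in $T$. Let $\Omega_\xi$ be the $T$-orbit of $\xi\in\Omega$. Then $|G:G_\xi|=|G:TJ||\Omega_\xi|$ by \eqref{eqfr}. Thus, $\xi\in\mathcal{T}_{i+1}$ if and only if $p\nmid|\Omega_\xi|$. Furthermore, $w(\xi)$ is proportional to $|\Omega_\xi|$ by \eqref{eqw}. The sum of the numbers $w(\xi)$ over representatives of all $T$-orbits on $\Omega$ is $w(\eta)$. It follows that
\[\frac{w(\xi)}{w(\eta)}=\frac{|\Omega_\xi|}{|\Omega|}.\]
The $(T\cap M)$-orbits in $\Omega_\xi$ have a common length, which is a power of $q$. They are permuted transitively by $T/(T\cap M)\cong TM/M$, and the stabilizer of the orbit of $\xi$ corresponds to $G_\xi M/M$. By Lemma~\ref{lemcount} and (i), the proportion of $P$-invariant ones among them is $\mu(\xi)/\mu(\eta)$ if $\xi\in\mathcal{T}_{i+1}$, and $0$ otherwise. Now sum over the $T$-orbits.

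\textbf{Step~3:} $\rho(\eta)\ge|V:\C_V(P)|^{-1}$.\\
The members of $\Omega$ are induced from $T\cap J\unlhd J$, so they vanish outside $T\cap J$. Hence, the transitive action of $\Irr(J/L)$ on $\Omega$ factors through $\Irr(V)$. By Step~1, some $T$-orbit on $\Omega$ has $p'$-length, and so $P$ fixes some $\xi\in\Omega$. Let $B$ be the stabilizer of $\xi$ in $\Irr(V)$. Then $\Omega$ and $\Irr(V)/B$ are isomorphic $P$-sets. By coprime action, the proportion of fixed points of $P$ on $\Omega$ is
\[|[\Irr(V)/B,P]|^{-1}\ge|[\Irr(V),P]|^{-1}=|V:\C_V(P)|^{-1}.\]
The claim follows from Step~2.

\textbf{Step~4:} If $\eta$ is admissible, then $\rho(\eta)=|V:\C_V(P)|^{-1}$.\\
Let $W/L:=[V,P]$. Then $W$ is normalized by $P$ and by $M$. Since $P\le T^0\unlhd T$, we have $W\le T^0$. Let $\hat\eta\in\Irr(W)$ be the restriction of a $T$-invariant extension of $\eta$ to $T^0$ (Lemma~\ref{leminv}). The characters of $W$ over $\eta$ are the products $\hat\eta\lambda$ with $\lambda\in\Irr(W/L)$. All of them are fixed by $T\cap M$, because $M$ centralizes $W/L$. If two of them lie under the same $\xi\in\Omega$, then they are conjugate under $T\cap J$ and therefore equal. So every $\xi\in\Omega$ lies over $\hat\eta\lambda_\xi$ for a unique $\lambda_\xi\in\Irr(W/L)$.

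The map $\xi\mapsto\lambda_\xi$ is $P$-equivariant and constant on $(T\cap M)$-orbits. Since $\lambda_{\xi\kappa}=\lambda_\xi\kappa_W$ for $\kappa\in\Irr(J/L)$, each of its fibers has size $|\Omega|/|W:L|$. If the $(T\cap M)$-orbit of $\xi$ is $P$-invariant, then $P$ fixes $\lambda_\xi$. This forces $\lambda_\xi=1$, as $[W/L,P]=W/L$. By Step~2, $\rho(\eta)\le|W:L|^{-1}=|V:\C_V(P)|^{-1}$. Equality follows from Step~3.

\textbf{Step~5:} (ii) holds.\\
Lemma~\ref{lemcount} yields $\nu(\eta)=|V:\C_V(P)|\,\nu(TJ/J)$. For $\xi\in\mathcal{R}(\eta)$ we have $f(\xi)\le\nu(\xi)\le\nu(TJ/J)$ by induction and \eqref{eqfr}. Hence, $f(\eta)\le\nu(\eta)$ by Step~3. If $\eta$ is admissible, then Lemma~\ref{lemjump} provides an admissible $\xi\in\Omega$ with $\nu(\xi)=\nu(TJ/J)$. By induction, $f(\xi)=\nu(TJ/J)$. Now $f(\eta)=\nu(\eta)$ follows from Step~4.
\end{proof}

Thanks to the maxima in \eqref{eqrec}, we do not have to decide which characters in $\mathcal{T}_i$ are admissible.

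\begin{ThmB}
Let $G$ and $\tilde G$ be finite groups with the same character table. Let $N\unlhd G$ and $\tilde N\unlhd\tilde G$ be corresponding normal subgroups such that $G/N$ satisfies \eqref{star}. Suppose that $\theta\in\Irr(N)$ and $\tilde\theta\in\Irr(\tilde N)$ are admissible and lie under corresponding irreducible characters. Then $G_\theta/N$ and $\tilde G_{\tilde\theta}/\tilde N$ have the same number of Sylow $p$-subgroups.
\end{ThmB}
\begin{proof}
We use a tilde for the normal subgroups, irreducible characters and orbit representatives of $\tilde G$ which correspond to those of $G$. Condition \eqref{star} depends only on the lattice of normal subgroups and their orders. So it holds for $\tilde G/\tilde N$ as well.

We argue by induction on $|G:N|$. By Sylow's theorem, it suffices to show that $\nu(\theta)_q=\nu(\tilde\theta)_q$ for every prime $q\ne p$. Let $K/N:=\pcore^{p'}(G/N)$. Since $G_\theta^0\le K$, the number $\nu(\theta)$ divides $|K:N|$, and the same holds for $\nu(\tilde\theta)$. Thus, we may assume that $q$ divides $|K:N|$. Put
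\[L/N:=\pcore_{q'}(K/N),\qquad M/L:=\pcore_q(K/L).\]
By \eqref{star}, $K/M=\pcore^{p'}(G/M)$ is a $q'$-group. In particular, $N<M$.

Choose $\chi\in\Irr(G|\theta)$ with $s_N(\chi)$ maximal. Then $s_{\tilde N}(\tilde\chi)$ is maximal on $\Irr(\tilde G|\tilde\theta)$. Let $\eta\in\Irr(L|\theta)$ and $\tilde\eta\in\Irr(\tilde L|\tilde\theta)$ lie under $\chi$ and $\tilde\chi$ respectively. By Lemma~\ref{lemjump}, both characters are admissible. Since $(G_\theta\cap L)/N$ is a normal $q'$-subgroup of $G_\theta/N$, Lemmas~\ref{lemcount} and \ref{lemjump} give
\[\nu(\theta)_q=\nu(G_\theta L/L)_q=\nu(\eta)_q.\]
Similarly, $\nu(\tilde\theta)_q=\nu(\tilde\eta)_q$.

Now apply Proposition~\ref{proprec} to $(L,M,\eta)$ and to $(\tilde L,\tilde M,\tilde\eta)$, using corresponding chains of normal subgroups. The orbits occurring in \eqref{eqrec}, their incidences and the values of $w$ are the same for both groups. It remains to compare the initial values. Let $\xi\in\mathcal{T}_n$. By Lemma~\ref{lemcop}, $\xi$ and $\tilde\xi$ are both admissible. Since $G/M$ satisfies \eqref{star}, induction yields $\nu(\xi)=\nu(\tilde\xi)$. Therefore, $\nu(\eta)=f(\eta)=f(\tilde\eta)=\nu(\tilde\eta)$.
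\end{proof}

\begin{ThmA}
Let $G$ be a finite group satisfying \eqref{star}. Then the character table of $G$ determines the number of Sylow $p$-subgroups of $G$.
\end{ThmA}
\begin{proof}
The trivial character of $N=1$ is admissible in every group. Hence, Theorem~B applies.
\end{proof}

In the absence of a Frattini subgroup we can add one more layer.

\begin{Prop}\label{propfrat}
Suppose that $\Phi(G)=1$ and that $G/\F(G)$ satisfies \eqref{star}, where $\F(G)$ is the Fitting subgroup. Then $X(G)$ determines $\nu(G)$.
\end{Prop}
\begin{proof}
Let $\tilde G$ have the same character table as $G$, and let $N:=\pcore_{p'}(\F(G))$. Then $G/N$ satisfies \eqref{star}. By Gasch\"utz's theorems on the Frattini subgroup (see \cite[Section~III.4]{Huppert}), $N$ is a direct product of abelian minimal normal subgroups of $G$ and has a complement in $G$. In particular, $N$ and $\tilde N$ are abelian. So \eqref{eqw} shows that $|G:G_\lambda|=|\tilde G:\tilde G_{\tilde\lambda}|$ for all $\lambda\in\Irr(N)$.

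Since $N$ is complemented, $\lambda$ extends to $G_\lambda$. Equivalently, some $\chi\in\Irr(G|\lambda)$ has degree $|G:G_\lambda|$. It follows that $\tilde\lambda$ extends to its inertia group too. Hence, $\lambda$ and $\tilde\lambda$ are admissible whenever $p\nmid|G:G_\lambda|$. Let $P$ be a Sylow $p$-subgroup of $G$. By coprime action, $|\C_N(P)|$ is the number of $P$-invariant characters in $\Irr(N)$. Lemma~\ref{lemcount} gives
\[|\C_N(P)|=\sum_\lambda|G:G_\lambda|\frac{\nu(\lambda)}{\nu(G/N)},\]
where $\lambda$ runs through representatives for the orbits of $p'$-length. By Theorems~A and B, the right hand side is the same for $\tilde G$. Finally, $\nu(G)=\nu(G/N)|N:\C_N(P)|$.
\end{proof}

The inequality in Proposition~\ref{proprec} can be strict. Take $G=\SL(2,3)$, $p=3$, $N=1$ and $M=Q_8$. The faithful character $\eta$ of $\Z(G)$ is fully ramified in $M$, and we get $f(\eta)=1$ whereas $\nu(\eta)=4$. Under \eqref{star} this does no harm, because the initial values of the recursion belong to admissible characters by Lemma~\ref{lemcop}. If $\pcore^{p'}(G)$ has $q$-length $2$, a fully ramified section can also occur in the upper $q$-layer of an inertia group. We would then need the number of fixed points of $P$ on that section, and we do not know how to extract it from $X(G)$. We are not aware of a counterexample either.

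\section{The abelianization of a Sylow subgroup}\label{secab}

For a $p$-group $P$ and $i\ge1$, let $\Lambda_i(P)$ be the group of linear characters of $P$ of order dividing $p^i$. The numbers $|\Lambda_i(P)|$ determine the isomorphism type of $P/P'$. We write $\QQ_n$ for the $n$-th cyclotomic field. The following lemma adapts the proof of \cite[Lemma~3]{MS} from kernels to single orbits.

\begin{Lem}\label{lemgal}
Let $P$ be a Sylow $p$-subgroup of $G$ and let $m:=|G:P|$. Let $V\le P$ be an abelian normal subgroup of $G$ and let $\Omega$ be a $G$-orbit on $\Irr(V)$. For $i\ge1$ the following assertions are equivalent:
\begin{enumerate}[(1)]
\item Some member of $\Omega$ extends to a character in $\Lambda_i(P)$.
\item Some $\chi\in\Irr(G)$ of $p'$-degree lies over $\Omega$ and has its values in $\QQ_{p^im}$.
\end{enumerate}
In this case the members of $\Omega$ are admissible, and those which extend to a character in $\Lambda_i(P)$ are precisely the $P$-invariant ones.
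\end{Lem}
\begin{proof}
Since $i\ge1$, the group $\mathcal{G}:=\Gal(\QQ_{p^i|G|}|\QQ_{p^im})$ is a $p$-group. The linear characters of $P$ fixed by $\mathcal{G}$ are those in $\Lambda_i(P)$. As the $\mathcal{G}$-orbits have $p$-power length, every $\mathcal{G}$-invariant character of $p'$-degree of $G$ or $P$ has a $\mathcal{G}$-invariant irreducible constituent of $p'$-degree. If $\alpha\in\Lambda_i(P)$ and $\alpha_V\in\Omega$, we apply this to $\alpha^G$ and obtain (2). If $\chi$ is as in (2), we apply it to $\chi_P$ and obtain (1).

Now let $\alpha\in\Lambda_i(P)$ with $\lambda:=\alpha_V\in\Omega$. Then $P/V$ is a Sylow $p$-subgroup of $G_\lambda/V$. Since $\lambda$ extends to $P$ and $V$ is a $p$-group, $\lambda$ extends to $G_\lambda$. Hence, $\lambda$ and its conjugates are admissible. The last claim holds because $\N_G(P)$ preserves $\Lambda_i(P)$ and, by the Frattini argument, permutes the $P$-invariant members of $\Omega$ transitively.
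\end{proof}

\begin{ThmC}
Let $G$ be a finite group with Sylow $p$-subgroup $P$ such that $G/\pcore_{p'}(G)$ satisfies \eqref{star}. Then the character table of $G$ determines the isomorphism type of $P/P'$. In particular, it determines $|P'|$ and the minimal number of generators of $P$.
\end{ThmC}
\begin{proof}
We show by induction on $|G|$ that $X(G)$ determines $|\Lambda_i(P)|$ for all $i\ge1$. We may assume that $\pcore_{p'}(G)=1$ and $P\ne1$. Then $G$ and its quotients satisfy \eqref{star}. Let $V$ be a minimal normal subgroup of $G$ inside the solvable group $\pcore^{p'}(G)$. Then $V$ is an abelian $p$-group.

The restriction map $\Lambda_i(P)\to\Irr(V)$ is a homomorphism with kernel $\Lambda_i(P/V)$, whose order is known by induction. Let $\lambda_1,\ldots,\lambda_k$ represent the $G$-orbits on $\Irr(V)$ which fulfill condition (2) of Lemma~\ref{lemgal}. These orbits can be located in $X(G)$. By Lemma~\ref{lemgal}, the image of the restriction map consists of their $P$-invariant members. Hence, Lemma~\ref{lemcount} and \eqref{eqw} yield
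\[|\Lambda_i(P)|=|\Lambda_i(P/V)|\sum_{j=1}^k\frac{w(\lambda_j)}{|G:V|}\cdot\frac{\nu(\lambda_j)}{\nu(G/V)}.\]
The number $\nu(G/V)$ is determined by Theorem~A. By Lemma~\ref{lemgal}, the $\lambda_j$ are admissible, and so are their counterparts in any group with the same character table. Thus, the numbers $\nu(\lambda_j)$ are determined by Theorem~B.
\end{proof}

\begin{CorD}
Let $G$ be a finite solvable group with Sylow $p$-subgroup $P$.
\begin{enumerate}[(i)]
\item Suppose that $G$ has Fitting length at most $3$, or that $G$ has a Sylow tower, or that the Sylow $q$-subgroups of $G$ are abelian for all $q\ne p$. Then $X(G)$ determines $|\N_G(P)|$ and $P/P'$.
\item If $G$ has Fitting length at most $4$, then $X(G)$ determines $P/P'$. If in addition $\Phi(G)=1$, then $X(G)$ also determines $|\N_G(P)|$.
\end{enumerate}
\end{CorD}
\begin{proof}\hfill
\begin{enumerate}[(i)]
\item By Theorems~A and C, it suffices to verify \eqref{star}. Let $K:=\pcore^{p'}(G)$ and $q\ne p$. The claim is obvious if $G$ has a Sylow tower. If the Sylow $q$-subgroups are abelian, it follows from the fact that $\pcore_q(K/\pcore_{q'}(K))$ contains its centralizer in $K/\pcore_{q'}(K)$.

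Now let $G$ have Fitting length at most $3$, and put $F/\F(K):=\F(K/\F(K))$. Then $K/F$ is nilpotent and generated by $p$-elements, so it is a $p$-group. Hence, $K/\F(K)$ has a normal Sylow $q$-subgroup. The same then holds for $K/\pcore_{q'}(\F(K))$, and $K$ has $q$-length at most $1$.

\item Let $\overline{G}:=G/\pcore_{p'}(G)$. Since $\F(\overline{G})=\pcore_p(\overline{G})$, the group $\overline{G}/\pcore_p(\overline{G})$ has Fitting length at most $3$. By the proof of (i), it satisfies \eqref{star}, and so does $\overline{G}$. Thus, Theorem~C applies. For the same reason $G/\F(G)$ satisfies \eqref{star}, and the second claim follows from Proposition~\ref{propfrat}.\qedhere
\end{enumerate}
\end{proof}

\end{document}
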